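\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[Normalized solutions of critical $p$-Laplace equations]{Normalized solutions of Sobolev critical local and fractional $p$-Laplace equations: the second solution and the critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
$$
(-\Delta_p)^su+\lambda|u|^{r-2}u=\mu|u|^{q-2}u+|u|^{p^*-2}u\ \text{ in }\R^N,\qquad \int_{\R^N}|u|^r\ud x=a^r,
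$$
where $0<s\le1$, $1<p<N/s$, $1<r<q<p^*=\frac{Np}{N-sp}$ and $a,\mu>0$. In the mass subcritical case $q<p+\frac{spr}N$, we prove that for small masses the local minimizer is always accompanied by a mountain pass solution. This settles Soave's problem for the local and the fractional $p$-Laplacian, for all exponents. For $q\ge p+\frac{spr}N$, we prove that ground states exist for all small masses if and only if $q$ avoids an explicit interval. When $r=p$, this interval is nonempty exactly if $N^2<s^2p^3$. For $q$ in the interval there is no nonnegative, radially nonincreasing solution of small mass, at any energy level. In particular, two questions left open by Deng and Wu are answered, the first positively and the second negatively.
\end{abstract}
\maketitle

\section{Introduction and main results}

The evolution equation
\begin{equation}\label{eq:time}
i\partial_t\Psi=(-\Delta_p)^s\Psi-\mu|\Psi|^{q-2}\Psi-|\Psi|^{p^*-2}\Psi,\qquad (x,t)\in\R^N\times\R,
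\end{equation}
reduces for $p=2$ to the classical or fractional Schr\"odinger equation with an energy critical power and a lower order one. Its flow formally preserves the $L^2$-norm, so one is led to look for standing waves $\Psi=e^{i\lambda t}u(x)$ whose mass is given and whose frequency is not. This is the case $r=2$ of the problem
\begin{equation}\label{eq:main}
(-\Delta_p)^su+\lambda|u|^{r-2}u=\mu|u|^{q-2}u+|u|^{p^*-2}u\ \text{ in }\R^N,\qquad \|u\|_r=a,
\end{equation}
in which $\lambda\in\R$ is an unknown. The other customary choice is $r=p$. For $s=1$ it is linked to ergodic mean field games by a Hopf--Cole transformation \cite{Ci,LLWW}. Throughout the paper we assume
\begin{equation}\label{eq:hyp}
N\ge1,\quad 0<s\le1,\quad 1<p<\frac Ns,\quad 1<r<q<p^*:=\frac{Np}{N-sp},\quad a,\mu>0.
\end{equation}

Put
$$
[u]^p:=\int_{\R^N}|\nabla u|^p\ud x\quad(s=1),\qquad
[u]^p:=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\ud x\ud y\quad(s<1).
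$$
Let $D:=\{u\in L^{p^*}(\R^N):[u]<\infty\}$ and $X:=D\cap L^r(\R^N)$. The operator $(-\Delta_p)^s$ is the differential of $\frac1p[u]^p$. By a solution of \eqref{eq:main}, also called a normalized solution, we mean a weak solution in $X$, that is, a critical point of
$$
E(u):=\frac1p[u]^p-\frac\mu q\|u\|_q^q-\frac1{p^*}\|u\|_{p^*}^{p^*}
\quad\text{on}\quad \cS_a:=\{u\in X:\|u\|_r=a\}.
$$
The shape of $E|_{\cS_a}$ is governed by the mass critical exponent $\bar q$, and its compactness by the energy $c^*$ of one Sobolev bubble:
$$
\bar q:=p+\frac{spr}N\in(r,p^*),\qquad c^*:=\frac sNS^{\frac N{sp}},\qquad S:=\inf_{u\in D\setminus\{0\}}\frac{[u]^p}{\|u\|_{p^*}^p}.
$$

The earlier work on \eqref{eq:main} can be sorted according to the operator.
\begin{itemize}
\item For $s=1$ and $p=r=2$, Soave \cite{So} found ground states of small mass for every $q\in(2,2^*)$. When $q<\bar q$ they are local minimizers, and he asked whether a second solution of mountain pass type exists. This was proved by Jeanjean and Le \cite{JL} for $N\ge4$ and by Wei and Wu \cite{WW} for $N\ge3$. The main point is that the mountain pass level exceeds the local minimum by less than $c^*$. Liu and Wu \cite{LW} extended the range of masses up to the extremal value of the Pohozaev manifold, and the positive solutions have recently been classified \cite{Cl}.
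\item For $s<1$ and $p=r=2$, ground states were studied by Zhen and Zhang \cite{ZZ}.
\item For $s=1$ and $r=p$, see Deng and Wu \cite{DW}, Feng and Li \cite{FL}, and the recent work of Li, Liu, Wei and Wu \cite{LLWW} on mean field games. For $q<\bar q$, \cite[Theorem 1.2]{DW} gives the second solution if $N\ge p^2$ or $p<3$. For $q\ge\bar q$, \cite[Theorem 1.3]{DW} gives a positive, radially nonincreasing ground state for all small masses if $N\ge p^{3/2}$.
\end{itemize}
In the comments after these two theorems, Deng and Wu leave the remaining cases open:
\begin{itemize}
\item[(Q1)] If $q<\bar q$, does the second solution exist when $p\ge3$ and $N<p^2$?
\item[(Q2)] If $q\ge\bar q$, do such ground states exist for all small masses when $N<p^{3/2}$?
\end{itemize}
The restriction in (Q1) comes from expanding $|\nabla u+t\nabla U|^p$, where $u$ is the local minimizer and $U$ is a bubble. The same barrier at $p=3$ appears in the work of Garc\'ia Azorero and Peral \cite{GP} on concave--convex problems. For $s<1$ and $p\ne2$ there is the further difficulty that the bubbles are not known explicitly. We answer both questions in the whole range \eqref{eq:hyp}.

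To state the results, define $k\in(0,1)$, $\sigma\in(0,p^*)$ and $\nu>0$ by
\begin{equation}\label{eq:k}
k:=\frac{p^*-q}{p^*-r},\qquad \sigma:=(1-k)p^*=q-kr,\qquad \nu:=\frac\sigma q\,\mu a^{kr}.
\end{equation}
Then $\sigma-p$ has the sign of $q-\bar q$. For $u\in\cS_a$ and $t>0$, let $t\star u:=\rho^{N/r}u(\rho\,\cdot)\in\cS_a$, where $\rho$ is chosen so that $[t\star u]=t[u]$. As in \cite{Je,So}, we use the fiber map
$$
\varphi_u(t):=E(t\star u)=\frac{t^p}p[u]^p-\frac{\mu t^\sigma}q\|u\|_q^q-\frac{t^{p^*}}{p^*}\|u\|_{p^*}^{p^*},
$$
the Pohozaev set $\cP:=\{u\in\cS_a:\varphi_u'(1)=0\}$, and
$$
\cP^\pm:=\{u\in\cP:\pm\varphi_u''(1)>0\},\qquad m^\pm:=\inf_{\cP^\pm}E .
$$
If $q\ge\bar q$, then $\cP=\cP^-$ and we set $m^+:=0$. A \emph{ground state} is a solution that minimizes $E$ on $\cP$. A function is \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing in $|x|$. Following \cite{LW}, we introduce the extremal value
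\begin{equation}\label{eq:nustar}
\nu^*:=\inf_{u\in X\setminus\{0\}}\ \sup_{t>0}\ \frac{t^{p-\sigma}[u]^p-t^{p^*-\sigma}\|u\|_{p^*}^{p^*}}{\|u\|_q^q\,\|u\|_r^{-kr}} .
\end{equation}
It is positive, and it is $+\infty$ if $q>\bar q$. The smallness conditions of \cite{DW,FL} imply $\nu<\nu^*$.

We begin with the local minimizer, which is known in the special cases listed above.

\begin{theorem}\label{th:1}
Let $q<\bar q$ and $\nu<\nu^*$. Then \eqref{eq:main} has a symmetric decreasing ground state $u^+$, with $\lambda>0$ and $E(u^+)=m^+<0$. It is a local minimizer of $E$ on $\cS_a$.
\end{theorem}

The next theorem solves Soave's problem for all the operators $(-\Delta_p)^s$. In particular, the answer to (Q1) is yes.

\begin{theorem}\label{th:2}
Let $q<\bar q$ and $\nu<\nu^*$. Then \eqref{eq:main} has a second symmetric decreasing solution $u^-$, with $\lambda>0$. It is of mountain pass type, and
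$$
m^+<E(u^-)=m^-<m^++\frac sNS^{\frac N{sp}} .
$$
\end{theorem}

For $q\ge\bar q$ the dimension does matter. Let
\begin{equation}\label{eq:W}
p_\#:=\frac{N(p-1)}{N-sp},\qquad
W:=\begin{cases}\Big[\,\bar q,\ p^*-\dfrac{p^*-r}{p_\#-r}\,\Big]&\text{if }\bar q<p_\#,\\[2mm] \ \emptyset&\text{if }\bar q\ge p_\#.\end{cases}
\end{equation}
In the first case $p_\#$ is an interior point of $W$. For $r=p$ we have $W\neq\emptyset$ if and only if $N^2<s^2p^3$, and then $W=[\,p+\frac{sp^2}N,\ p^*-\frac{sp^2}{sp^2-N}\,]$.

\begin{theorem}\label{th:3}
Let $q\ge\bar q$.
\begin{itemize}
\item[(i)] If $q\notin W$ and $\nu<\nu^*$, then $0<m^-<c^*$, and \eqref{eq:main} has a symmetric decreasing ground state, with $\lambda>0$.
\item[(ii)] If $q\in W$, there are numbers $0<\nu_0\le\nu_1<\nu^*$, depending only on $N,s,p,r,q$, with the following properties.
\begin{itemize}
\item[(a)] For $\nu<\nu_0$, problem \eqref{eq:main} has no symmetric decreasing solution, for any $\lambda\in\R$.
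\item[(b)] For $\nu<\nu_1$, the infimum $m^-$ equals $c^*$ and is not attained.
\item[(c)] For $\nu_1<\nu<\nu^*$, the conclusions of \textup{(i)} hold.
\end{itemize}
\end{itemize}
\end{theorem}

Thus the answer to (Q2) is no, and the condition $N\ge p^{3/2}$ in \cite{DW} is optimal. For $r=p$, the dimensions $sp<N<sp^{3/2}$ play the role that dimension three plays in the Brezis--Nirenberg problem \cite{BN}. For example, $W=[\frac{21}4,\frac{51}5]$ for the $3$-Laplacian in $\R^4$. The phenomenon also occurs for the fractional Schr\"odinger equation: if $p=r=2$, $N=2$ and $s=\frac34$, then $W=[\frac72,5]$. As in \cite{BN}, nonexistence yields an improved Sobolev inequality.

\begin{corollary}\label{cor}
The inequality
$$
[u]^p\ge S\|u\|_{p^*}^p+c\,\|u\|_{\bar q}^{\bar q}\,\|u\|_r^{p-\bar q},\qquad u\in X\setminus\{0\},
$$
holds with some $c>0$ if and only if $\bar q<p_\#$.
\end{corollary}

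\begin{remark}
(1) All the solutions we obtain are strictly positive if $s<1$ or $r\ge p$.

(2) Theorem \ref{th:3} does not decide the endpoint $\nu=\nu_1$. Part (a) says nothing about solutions that are not symmetric decreasing, whereas part (b) involves no symmetry.

(3) We have not compared our hypotheses in detail with those of \cite{LLWW}. Any overlap is confined to the case $s=1$, $r=p$.
\end{remark}

The proof of Theorem \ref{th:2} keeps the plan of \cite{JL,WW}, which is to place a bubble on the local minimizer. As in \cite{WW}, and in \cite{ZZZ} for systems, the mass is then restored by a dilation that leaves the critical terms unchanged. The difference is that we take the \emph{maximum} of the two functions instead of their sum. The classical lattice inequality for $[\,\cdot\,]^p$ then replaces every expansion, and the energy gained is that of the \emph{minimum} of the two functions. Neither the equation for the local minimizer nor its regularity is needed. The nonexistence result rests on estimates for the level sets of a solution, which require no bound on its energy.

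Section \ref{sec:2} contains the compactness argument and the proof of Theorem \ref{th:1}. The mountain pass level is estimated in Section \ref{sec:3}, where Theorem \ref{th:2} is proved. Section \ref{sec:4} deals with $q\ge\bar q$.

\section{The local minimizer and the proof of Theorem \ref{th:1}}\label{sec:2}

We write $u\vee v:=\max\{u,v\}$ and $u\wedge v:=\min\{u,v\}$. Balls $B_R$ are centered at the origin, and $f\asymp g$ means that $f/g$ lies between two positive constants. Let $\cE(u,v):=\langle(-\Delta_p)^su,v\rangle$ and
$$
A(u):=[u]^p,\quad M(u):=\|u\|_r^r,\quad Q(u):=\|u\|_q^q,\quad K(u):=\|u\|_{p^*}^{p^*},\quad G(u):=\frac{Q(u)}{M(u)^k}.
$$
The H\"older and Sobolev inequalities give
\begin{equation}\label{eq:HS}
G(u)\le K(u)^{\sigma/p^*},\qquad SK(u)^{p/p^*}\le A(u).
\end{equation}
With $\theta:=\frac{N-sp}{p-1}$, we have
\begin{equation}\label{eq:exp}
p_\#=\frac N\theta=p^*-\frac{p^*}p,\qquad k(p_\#-r)+q-p_\#=\frac\sigma p .
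\end{equation}

\subsection{Truncations and bubbles}
The following inequalities are well known.

\begin{lemma}\label{le:lattice}
Let $u,v\in D$ be nonnegative and let $\ell>0$. Then
\begin{gather}
A(u\vee v)+A(u\wedge v)\le A(u)+A(v),\label{eq:lattice}\\
A(u\wedge\ell)+A((u-\ell)_+)\le A(u),\qquad A(u\wedge\ell)\le\cE(u,u\wedge\ell).\label{eq:trunc}
\end{gather}
\end{lemma}

\begin{proof}
For $s=1$ all three are equalities. For $s<1$ we compare the integrands at a point $(x,y)$. In \eqref{eq:lattice} it is enough to consider $u(x)\ge v(x)$ and $u(y)\le v(y)$. The numbers $u(x)-v(y)$ and $v(x)-u(y)$ then lie between $v(x)-v(y)$ and $u(x)-u(y)$, and the two pairs have the same sum. Now use the convexity of $|\cdot|^p$. For \eqref{eq:trunc}, note that the increments of $u\wedge\ell$ and of $(u-\ell)_+$ have the same sign and add up to the increment of $u$.
\end{proof}

We use two further known facts. First, symmetric decreasing rearrangement does not increase $A$; see \cite{Ta} for $s=1$ and \cite[Theorem A.1]{FS} for $s<1$. Second, $S$ is attained by a bounded, positive, symmetric decreasing function $U$ such that $|x|^\theta U(x)$ has a finite positive limit as $|x|\to\infty$; see \cite{Ta} for $s=1$ and Brasco, Mosconi and Squassina \cite{BMS} for $s<1$. We normalize $U$ by $A(U)=K(U)=S^{N/(sp)}$. The decay of $U$ and the inequality $p^*-1>p_\#$ give
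\begin{equation}\label{eq:U}
|\{U>\ell\}|\asymp\ell^{-p_\#}\quad\text{as }\ell\to0,\qquad C_0:=\int_{\R^N}U^{p^*-1}\ud x<\infty .
\end{equation}

Let $J_0:=\frac1pA-\frac1{p^*}K$. The function $t\mapsto J_0(tU)$ increases strictly on $[0,1]$, has maximum $c^*$ at $t=1$, and tends to $-\infty$. We fix $T>1$ with $J_0(TU)\le-1$. In the spirit of \cite{MPSY}, we cut off the values of $U$ rather than its domain, and set
$$V_\ell:=(U-\ell)_+\in X .$$
Since $A(V_\ell)\le A(U)$ and $U^{p^*}-V_\ell^{p^*}\le p^*\ell\,U^{p^*-1}$, we have
\begin{equation}\label{eq:V}
J_0(tV_\ell)\le J_0(tU)+C_0t^{p^*}\ell\qquad\text{for all }t\ge0,\ \ell>0.
\end{equation}

\subsection{A dilation invariant functional}
The dilations
\begin{equation}\label{eq:dil}
u_\tau(x):=\tau^{-N/p^*}u(x/\tau),\qquad\tau>0,
\end{equation}
preserve $A$, $K$ and $G$, and multiply $M$ by $\tau^{N(1-r/p^*)}$. Hence the functional
$$
J(u):=J_0(u)-\frac\nu\sigma G(u),\qquad u\in X\setminus\{0\},
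$$
is dilation invariant, and every $u\neq0$ has a dilation in $\cS_a$. For $u\in\cS_a$ we have $J(u)=E(u)$ and $J(tu)=\varphi_u(t)$. We therefore write $\varphi_u(t):=J(tu)$ for all $u\ne0$.

This function depends only on the triple $z(u):=(A(u),G(u),K(u))$. For any $z\in(0,\infty)^3$ let
$$
\varphi_z(t):=\frac{t^p}pz_1-\frac{\nu t^\sigma}\sigma z_2-\frac{t^{p^*}}{p^*}z_3,\qquad
g_z(t):=\frac{t^{p-\sigma}z_1-t^{p^*-\sigma}z_3}{z_2},\qquad \Lambda(z):=\sup_{t>0}g_z(t).
$$
Then $\varphi_z'(t)=t^{\sigma-1}z_2(g_z(t)-\nu)$ and $\nu^*=\inf_u\Lambda(z(u))$. The function $\Lambda$ is positive and continuous if $\sigma\le p$, and is identically $+\infty$ if $\sigma>p$. Normalizing $K(u)=1$ and using \eqref{eq:HS}, we get $\nu^*\ge\Lambda(S,1,1)>0$.

From now on $\nu<\nu^*$, so that every $z(u)$ belongs to the open set $\cO:=\{z:\Lambda(z)>\nu\}$. Let $z\in\cO$.
\begin{itemize}
\item If $\sigma<p$, then $g_z$ increases from $0$ to its maximum and then decreases to $-\infty$. So $\varphi_z$ has exactly two positive critical points $t^+(z)<t^-(z)$, a nondegenerate local minimum and a nondegenerate local maximum.
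\item If $\sigma\ge p$, then $g_z'<0$. So $\varphi_z$ has exactly one positive critical point $t^-(z)$, a nondegenerate global maximum. We put $t^+(z):=0$.
\end{itemize}
By the implicit function theorem, $t^\pm$ and $F^\pm(z):=\varphi_z(t^\pm(z))$ are of class $C^1$ on $\cO$, and
\begin{equation}\label{eq:dF}
\nabla F^\pm(z)=\Big(\frac{t^p}p,\,-\frac{\nu t^\sigma}\sigma,\,-\frac{t^{p^*}}{p^*}\Big),\qquad t=t^\pm(z).
\end{equation}
In particular, for $z\in\cO$,
\begin{equation}\label{eq:mono}
z_1'\ge z_1,\quad 0<z_2'\le z_2,\quad z_3'=z_3\quad\Longrightarrow\quad\Lambda(z')\ge\Lambda(z),\quad F^\pm(z')\ge F^\pm(z).
\end{equation}
We abbreviate $t^\pm(u):=t^\pm(z(u))$. Since $\cP^\pm=\{u\in\cS_a:t^\pm(u)=1\}$, dilation invariance gives
$$m^\pm=\inf_{u\in X\setminus\{0\}}F^\pm(z(u)).$$
So $m^\pm$ depends on $a$ and $\mu$ only through $\nu$. If $\sigma<p$, then $m^+<0$. In all cases $t^+(u)$ minimizes $\varphi_u$ on $[0,t^-(u)]$, and therefore
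\begin{equation}\label{eq:well}
J(u)\ge m^+\qquad\text{whenever }t^-(u)\ge1 .
\end{equation}

\begin{lemma}\label{le:crit}
Let $u\in\cP^\pm$ be symmetric decreasing with $E(u)=m^\pm$. Then $u$ solves \eqref{eq:main} with $\lambda>0$. If $s<1$ or $r\ge p$, then $u>0$.
\end{lemma}

\begin{proof}
The function $u$ minimizes $F^\pm\circ z$ on the open set $X\setminus\{0\}$, and $t^\pm(u)=1$. By \eqref{eq:dF} this gives $J'(u)=0$, which is \eqref{eq:main} with $\lambda=\frac{kr}q\mu Q(u)a^{-r}$.

Suppose that $u$ vanishes outside a ball. If $s<1$, let $v\ge0$ be a nonzero test function supported outside that ball. Then $\cE(u,v)<0$, while the other terms of the equation vanish, a contradiction. If $s=1$ and $r\ge p$, then locally in $\R^N\setminus\{0\}$ the function $u$ is bounded and satisfies $-\Delta_pu+Cu^{p-1}\ge0$. The weak Harnack inequality \cite{Tr} then forces $u\equiv0$, again a contradiction.
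\end{proof}

\subsection{Compactness}
For $u\in X\setminus\{0\}$ and $\kappa\ge0$, let
$$z(u,\kappa):=\big(A(u)+S\kappa^{p/p^*},\ G(u),\ K(u)+\kappa\big).$$
This triple describes $u$ together with a completely concentrated bubble.

\begin{lemma}\label{le:add}
If $u\ge0$, then $z(u,\kappa)\in\cO$ and $F^\pm(z(u,\kappa))\ge m^\pm$ for all $\kappa\ge0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ and $n\in\mathbb N$. For small $\ell$, a positive multiple $v$ of $V_\ell$ satisfies $K(v)=\kappa$ and $A(v)\le S\kappa^{p/p^*}+\frac1n$. As $\tau\to0$, the support of $v_\tau$ shrinks to a point and $v_\tau\to0$ in $L^r\cap L^q$. Hence
$$
G(u\vee v_\tau)\to G(u),\qquad K(u\vee v_\tau)=K(u)+\kappa-K(u\wedge v_\tau)\to K(u)+\kappa .
$$
In view of \eqref{eq:lattice}, we can thus find $w_n\in X$ such that
$$
z^n:=\big(A(u)+S\kappa^{p/p^*}+\tfrac1n,\ G(w_n),\ K(w_n)\big)\to z(u,\kappa),\qquad z_1^n\ge A(w_n).
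$$
By \eqref{eq:mono}, $\Lambda(z^n)\ge\nu^*$ and $F^\pm(z^n)\ge m^\pm$. Now let $n\to\infty$.
\end{proof}

\begin{proposition}\label{pr:comp}
If $\sigma<p$, then $m^+$ is attained. For every $\sigma$, if $m^-<m^++c^*$, then $m^-$ is attained. In both cases there is a symmetric decreasing minimizer.
\end{proposition}

\begin{proof}
We treat the two signs together. By rearrangement, \eqref{eq:mono} and dilation, there are symmetric decreasing functions $u_n$ with $t^\pm(u_n)=1$, $M(u_n)=1$ and $J(u_n)\to m^\pm$. At $u_n$ we have $A=\nu G+K$, and so
\begin{equation}\label{eq:onP}
J=\frac sNA-\nu\Big(\frac1\sigma-\frac1{p^*}\Big)G=\frac sNK+\nu\Big(\frac1p-\frac1\sigma\Big)G .
\end{equation}
Use the first expression if $\sigma<p$ and the second if $\sigma\ge p$. Together with \eqref{eq:HS}, this shows that $m^\pm$ is finite and that $z(u_n)$ is bounded. We may assume that $z(u_n)\to\bar z$.

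Monotonicity gives
\begin{equation}\label{eq:dom}
u_n(x)\le C\min\{|x|^{-N/p^*},|x|^{-N/r}\}.
\end{equation}
By Helly's theorem, a subsequence converges a.e.\ to a symmetric decreasing $u\in X$ with $M(u)\le1$. By \eqref{eq:dom} it also converges in $L^q$. Thus $\bar z_2=Q(u)$, and $\bar z_3=K(u)+\kappa$ for some $\kappa\ge0$.

\smallskip
\emph{Step 1: $u\ne0$.} Otherwise $\bar z_2=0$, $\bar z_1=\bar z_3$ and $m^\pm=\frac sN\bar z_3\ge0$. This is impossible for $m^+$. For the sign $-$, the functions $u_n$ satisfy
$$
(p-\sigma)A<(p^*-\sigma)K\ \text{ if }\sigma<p,\qquad \Big(1-\frac\nu{\nu^*}\Big)A\le K\ \text{ if }\sigma=p,
$$
and $A\le\nu K^{\sigma/p^*}+K$ if $\sigma>p$. In each case Sobolev's inequality keeps $K(u_n)$ away from zero. Then $S\bar z_3^{p/p^*}\le\bar z_3$ gives $\bar z_3\ge S^{N/(sp)}$. Hence $m^-\ge c^*\ge m^++c^*$, contrary to the assumption.

\smallskip
\emph{Step 2: $\bar z_1\ge A(u)+S\kappa^{p/p^*}$.} Fix $\ell>0$. We have
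$$0\le u_n^{p^*}-(u_n-\ell)_+^{p^*}\le p^*(u_n\wedge\ell)u_n^{p^*-1},$$
and by \eqref{eq:dom} the right side has an integrable majorant. Hence $K((u_n-\ell)_+)\to K((u-\ell)_+)+\kappa\ge\kappa$. By \eqref{eq:trunc}, lower semicontinuity and Sobolev's inequality, $\bar z_1\ge A(u\wedge\ell)+S\kappa^{p/p^*}$. Let $\ell\to\infty$.

\smallskip
\emph{Step 3: $\kappa=0$.} Since $M(u)\le1$, we have $0<\bar z_2\le G(u)$. Step 2, Lemma \ref{le:add} and \eqref{eq:mono} show that $\bar z\in\cO$ and
$$m^\pm=F^\pm(\bar z)\ge F^\pm(z(u,\kappa))\ge m^\pm .$$
So $\kappa$ minimizes $F^\pm(z(u,\cdot))$ on $[0,\infty)$. Suppose that $\kappa>0$, and let $t:=t^\pm(z(u,\kappa))$. Differentiating in $\kappa$ with the help of \eqref{eq:dF}, we find
$$t^pS\kappa^{p/p^*}=t^{p^*}\kappa,$$
and this common value must be $S^{N/(sp)}$. It follows that $\varphi_u'(t)=0$ and $m^\pm=\varphi_u(t)+c^*\ge m^++c^*$. This is a contradiction for either sign.

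Therefore $F^\pm(z(u))=m^\pm$, and the dilation of $t^\pm(u)u$ that lies in $\cS_a$ is a minimizer.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:1}]
Proposition \ref{pr:comp} and Lemma \ref{le:crit} provide a solution $u^+\in\cP^+$ with energy $m^+<0$. By \eqref{eq:well}, it minimizes $E$ on $\{u\in\cS_a:t^-(u)\ge1\}$. This set contains $\cP$. It also contains a neighborhood of $u^+$ in $\cS_a$, because $t^-(u^+)>1$.
\end{proof}

\section{The mountain pass solution and the proof of Theorem \ref{th:2}}\label{sec:3}

In this section $q<\bar q$ and $\nu<\nu^*$.

\subsection{The minimax description of $m^-$}

\begin{lemma}\label{le:mp}
Let $\Gamma:=\{\gamma\in C([0,1],\cS_a):\gamma(0)\in\cP^+,\ E(\gamma(1))<m^+\}$. Then
$$m^-=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)).$$
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma$, then $t^-(\gamma(0))>1$, while $t^-(\gamma(1))<1$ by \eqref{eq:well}. So $\gamma$ meets $\cP^-$. Conversely, let $u\in\cP^-$. The curve $t\mapsto t\star u$, run from $t^+(u)$ to a large value of $t$, gives a path in $\Gamma$ on which the maximum of $E$ is $E(u)$.
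\end{proof}

\subsection{An upper bound for the level}
We first observe that raising a function near its top cannot decrease $G$. Restoring the mass will therefore cost nothing.

\begin{lemma}\label{le:mass}
Let $u\in X\setminus\{0\}$ be symmetric decreasing, and define $h>0$ by $h^{q-r}=\frac{rQ(u)}{qM(u)}$. Then $\{u>h\}$ is a ball of positive radius. If $w\in X$, $w\ge u$, and $w=u$ outside this ball, then $G(w)\ge G(u)$.
\end{lemma}

\begin{proof}
Since $Q(u)\le\|u\|_\infty^{q-r}M(u)$ and $r<q$, we have $h<\|u\|_\infty\le\infty$. This proves the first assertion. On $\{u>h\}$,
$$w^q-u^q\ge\frac qrh^{q-r}(w^r-u^r)=\frac{Q(u)}{M(u)}(w^r-u^r).$$
Integration gives $Q(w)/M(w)\ge Q(u)/M(u)$. As $G=(Q/M)M^{1-k}$ and $M(w)\ge M(u)$, the lemma follows.
\end{proof}

\begin{proposition}\label{pr:level}
We have $m^-<m^++c^*$.
\end{proposition}

\begin{proof}
Let $u:=u^+$, and let $h$ be as in Lemma \ref{le:mass}. We use two small parameters: $\eta\in(0,1]$ will be fixed first, and then $L>0$ will be taken small. Choose $\tau$ so that $h\tau^{-N/p^*}=L$. For $t\in[0,T]$ set
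$$w_t:=u_\tau\vee(tV_{\eta L}),\qquad f_t:=u_\tau\wedge(tV_{\eta L}).$$

\emph{Step 1: the energy of $w_t$.} The level that Lemma \ref{le:mass} attaches to $u_\tau$ is $L$, and the ball $\{u_\tau>L\}$ has measure $cL^{-p^*}$. The ball $\{U>\eta L\}$ has measure at most $C(\eta L)^{-p_\#}$. Since $p_\#<p^*$, for small $L$ we have
\begin{equation}\label{eq:incl}
\{V_{\eta L}>0\}=\{U>\eta L\}\subset\{u_\tau>L\}.
\end{equation}
Lemma \ref{le:mass} now gives $G(w_t)\ge G(u)$. Moreover $K(w_t)+K(f_t)=K(u)+K(tV_{\eta L})$. By \eqref{eq:lattice} and \eqref{eq:V},
\begin{equation}\label{eq:key}
J(w_t)\le J(u)+J_0(tV_{\eta L})-J_0(f_t)\le m^++J_0(tU)+C_0T^{p^*}\eta L-J_0(f_t).
\end{equation}

\emph{Step 2: the gain.} We have $K(f_t)\le\int_{\{U>\eta L\}}u_\tau^{p^*}\ud x$. After a change of variables, this is the integral of $u^{p^*}$ over a ball of measure at most $C_\eta L^{p^*-p_\#}$. So $K(f_t)\to0$ as $L\to0$, uniformly in $t$. For small $L$, Sobolev's inequality therefore gives
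$$J_0(f_t)\ge\frac S{2p}\|f_t\|_{p^*}^p\ge0 .$$
If $t\ge\frac12$, then $f_t\ge L$ on $\{U>3L\}$, by \eqref{eq:incl}. Since $p\,p_\#/p^*=p-1$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:gain}
J_0(f_t)\ge\frac S{2p}L^p\,|\{U>3L\}|^{p/p^*}\ge c_0L\qquad\text{for }t\in[\tfrac12,T],
\end{equation}
where $c_0>0$ does not depend on $\eta$ or $L$.

\smallskip
\emph{Step 3: conclusion.} Fix $\eta$ so that $C_0T^{p^*}\eta\le c_0/2$. For small $L$, \eqref{eq:key} and \eqref{eq:gain} give
$$
J(w_t)\le\begin{cases}m^++J_0(\frac12U)+\frac12c_0L,&0\le t\le\frac12,\\[1mm] m^++c^*-\frac12c_0L,&\frac12\le t\le T.\end{cases}
$$
As $J_0(\frac12U)<c^*$, we obtain $J(w_t)<m^++c^*$ on $[0,T]$ for small $L$. Also $J(w_T)\le m^+-1$, so $t^-(w_T)<1$ by \eqref{eq:well}. On the other hand, $t^-(w_0)=t^-(u)>1$.

The map $t\mapsto z(w_t)$ is continuous by dominated convergence. (For $s=1$ one uses that $\nabla u_\tau=t\nabla V_{\eta L}$ a.e.\ on $\{u_\tau=tV_{\eta L}\}$.) Hence $t^-(w_t)=1$ for some $t\in(0,T)$. For this $t$ we have $m^-\le J(w_t)<m^++c^*$.
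\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:2}]
By Propositions \ref{pr:level} and \ref{pr:comp}, the infimum $m^-$ is attained at a symmetric decreasing $u^-\in\cP^-$. It is a solution by Lemma \ref{le:crit}, and it lies at the mountain pass level by Lemma \ref{le:mp}. Finally, $m^-=F^-(z(u^-))>F^+(z(u^-))\ge m^+$.
\end{proof}

\section{The critical dimensions and the proof of Theorem \ref{th:3}}\label{sec:4}

In this section $q\ge\bar q$, that is, $\sigma\ge p$. Then $m^+=0$ and, for $\nu<\nu^*$,
\begin{equation}\label{eq:infmax}
m^-=m^-(\nu)=\inf_{u\in X\setminus\{0\}}\ \max_{t>0}J(tu).
\end{equation}
For $\alpha>0$ and $\ell\in(0,\frac12)$ let
$$
I_\alpha(\ell):=\begin{cases}\ell^{\alpha-p_\#},&\alpha<p_\#,\\ |\log\ell|,&\alpha=p_\#,\\ 1,&\alpha>p_\#,\end{cases}
\qquad\quad\omega(\ell):=\frac{I_q(\ell)}{I_r(\ell)^k}.
$$
The set $W$ enters only through the following dichotomy.

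\begin{lemma}\label{le:omega}
As $\ell\to0$, the quotient $\omega(\ell)/\ell$ stays bounded if $q\in W$, and tends to $+\infty$ if $q\notin W$.
\end{lemma}

\begin{proof}
If $r\ge p_\#$, then $W=\emptyset$ and $\omega(\ell)\ge|\log\ell|^{-k}$ for small $\ell$. Let $r<p_\#$. Then $\omega(\ell)=\ell^{e(q)}I_q(\ell)$, where $e(q):=k(p_\#-r)$. The function $e$ is strictly decreasing and equals $1$ at $\hat q:=p^*-\frac{p^*-r}{p_\#-r}$. By \eqref{eq:exp}, $e(q)=\frac\sigma p+p_\#-q$.

Suppose that $\bar q<p_\#$. For $\bar q\le q<p_\#$ we get $\omega(\ell)=\ell^{\sigma/p}\le\ell$. For $q=p_\#$ we get $\omega(\ell)=\ell^{\sigma/p}|\log\ell|$ with $\sigma>p$; in particular $e(p_\#)>1$, so $\hat q>p_\#$. For $q>p_\#$ we get $\omega(\ell)=\ell^{e(q)}$, and $e(q)\ge1$ exactly when $q\le\hat q$.

Suppose that $\bar q\ge p_\#$. Then $e(q)\le e(\bar q)=1+p_\#-\bar q\le1$. We have $e(q)=1$ only if $q=\bar q=p_\#$, and in that case $\omega(\ell)=\ell|\log\ell|$.
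\end{proof}

\subsection{The level for exponents outside $W$}

\begin{lemma}\label{le:out}
Let $\nu<\nu^*$. Then $m^-\le c^*$, and the inequality is strict if $q\notin W$.
\end{lemma}

\begin{proof}
We have $V_\ell\le U\mathbf 1_{\{U>\ell\}}$, and $V_\ell\ge U/2$ on $\{U>2\ell\}$. So \eqref{eq:U} gives $\|V_\ell\|_\alpha^\alpha\asymp I_\alpha(\ell)$, and hence $G(V_\ell)\asymp\omega(\ell)$, as $\ell\to0$. By \eqref{eq:V},
$$J(tV_\ell)\le J_0(tU)+C_0T^{p^*}\ell-c\,\nu t^\sigma\omega(\ell)\qquad\text{for }0<t\le T .$$
For small $\ell$ the right side is negative at $t=T$, so $t^-(V_\ell)<T$. Letting $\ell\to0$ gives $m^-\le c^*$. For small $\ell$ the right side is also less than $c^*$ on $(0,\frac12]$. If $q\notin W$, the same holds on $[\frac12,T]$ by Lemma \ref{le:omega}.
\end{proof}

\subsection{A Pohozaev identity}
The usual proofs of the Pohozaev identity need some regularity. For monotone solutions one can argue by convexity instead.

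\begin{lemma}\label{le:poh}
Let $u$ be a symmetric decreasing solution of \eqref{eq:main} with $\lambda\in\R$. Then
$$\lambda M(u)=\frac{kr}q\,\mu Q(u),\qquad A(u)=\nu G(u)+K(u).$$
\end{lemma}

\begin{proof}
We first check that the radial profile of $u$, also denoted by $u$, is continuous on $(0,\infty)$. This is clear if $s=1$. Let $s<1$, and suppose that $d:=u(R-)-u(R+)>0$ for some $R>0$. Then $\mathbf 1_{B_R}$ is a Lipschitz function of $u$, so $[\mathbf 1_{B_R}]<\infty$, which forces $sp<1$. Test the equation with $\mathbf 1_\Sigma\in X$, where $\Sigma:=B_R\setminus B_{R-\varepsilon}$. This gives $\cE(u,\mathbf 1_\Sigma)=O(\varepsilon)$. Now fix $R'\in(R/2,R)$ and split the complement of $\Sigma$ into $\R^N\setminus B_R$, $B_{R-\varepsilon}\setminus B_{R'}$ and $B_{R'}$. For small $\varepsilon$, the three parts contribute
$$
\cE(u,\mathbf 1_\Sigma)\ge c\,d^{p-1}\varepsilon^{1-sp}-C\big(u(R')-u(R-)\big)^{p-1}\varepsilon^{1-sp}-C_{R'}\,\varepsilon ,
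$$
with $c,C>0$ independent of $R'$. Taking $R'$ close to $R$ and letting $\varepsilon\to0$, we reach a contradiction.

Let $v:=u(\cdot/\tau)$ with $\tau\ne1$. The convexity of $A$ and the equation give
\begin{equation}\label{eq:convex}
\frac{\tau^{N-sp}-1}pA(u)\ge\cE(u,v-u)=\int_{\R^N}\big(\mu u^{q-1}+u^{p^*-1}-\lambda u^{r-1}\big)(v-u)\ud x .
\end{equation}
Write $\{u>\ell\}=B_{R(\ell)}$ and let $\alpha\in\{r,q,p^*\}$. By the layer cake formula,
$$
\int_{\R^N}u^{\alpha-1}(v-u)\ud x=(\tau^N-1)\int_0^{\|u\|_\infty}|B_{R(\ell)}|\,\psi_\tau(\ell)\ud\ell ,
$$
where $\psi_\tau(\ell)$ is the mean of $u^{\alpha-1}$ over the annulus with radii $R(\ell)$ and $\tau R(\ell)$. By continuity, $\psi_\tau(\ell)\to\ell^{\alpha-1}$ as $\tau\to1$. By monotonicity, $|B_{R(\ell)}|\psi_\tau(\ell)\le\int_{\{u>\ell\}}u^{\alpha-1}\ud x$, and the integral of this majorant in $\ell$ is $\|u\|_\alpha^\alpha$. Hence
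$$\int_{\R^N}u^{\alpha-1}(v-u)\ud x=(\tau^N-1)\Big(\frac1\alpha\|u\|_\alpha^\alpha+o(1)\Big).$$
Letting $\tau\to1$ from both sides in \eqref{eq:convex}, we obtain $\frac1{p^*}A=\frac\mu qQ+\frac1{p^*}K-\frac\lambda rM$. Testing the equation with $u$ gives $A=\mu Q+K-\lambda M$. These two identities and \eqref{eq:k} prove the lemma.
\end{proof}

\subsection{Nonexistence for exponents in $W$}

\begin{proposition}\label{pr:non}
Let $q\in W$. There is $\nu_0>0$, depending only on $N,s,p,r,q$, such that \eqref{eq:main} has no symmetric decreasing solution if $\nu<\nu_0$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N,s,p,r,q$. Let $u$ be such a solution, and put $\delta:=\mu Q(u)>0$. By Lemma \ref{le:poh} and \eqref{eq:k}, we have $\lambda>0$ and
\begin{equation}\label{eq:delta}
\lambda M(u)=\frac{kr}q\,\delta\le\delta,\qquad \nu G(u)=\frac\sigma q\,\delta .
\end{equation}
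We shall prove that, if $\nu$ is small enough,
\begin{equation}\label{eq:goal}
G(u)\le C\delta .
\end{equation}
By \eqref{eq:delta} this gives $\nu\ge\sigma/(qC)$, and the proposition follows.

The dilation $u_\tau$ solves a problem of the same form, with coefficients $\lambda\tau^{-N(1-r/p^*)}$ and $\mu\tau^{-N(1-q/p^*)}$. The numbers $\nu$, $\delta$ and $G(u)$ do not change. We may therefore dilate $u$ freely.

\smallskip
\emph{Step 1: high levels.} We claim that
\begin{equation}\label{eq:high}
|\{u>\ell\}|\le C\ell^{-p^*}\qquad\text{if }\ell^{p^*-r}\ge2\lambda .
\end{equation}
Let $\{u>\ell\}=B_R$ with $R>0$, and let $0\le\zeta\in C_c^\infty(B_R)$. The function $v:=\zeta^p(u\vee\ell)^{1-p}$ belongs to $X$ and equals $\zeta^pu^{1-p}$ on $B_R$. Picone's inequality, valid for both $s=1$ and $s<1$ (see \cite{BF}), states that $\cE(u,v)\le[\zeta]^p$. On $B_R$ we have $\lambda u^{r-1}\le\frac12u^{p^*-1}$. So the equation gives $\frac12\ell^{p^*-p}\|\zeta\|_p^p\le[\zeta]^p$. Taking for $\zeta$ a rescaled fixed function, we get $\ell^{p^*-p}R^{sp}\le C$. This is \eqref{eq:high}.

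\smallskip
\emph{Step 2: $\delta$ is small.} For this step only, dilate $u$ so that $\lambda=\frac12$. Then $M(u)=\frac{2kr}q\delta$, and \eqref{eq:high} gives $Q(u)\le M(u)+\int_{\{u>1\}}u^q\ud x\le C(1+\delta)$. Hence
$$\nu=\frac\sigma q\,\frac{\delta M(u)^k}{Q(u)}\ge\frac{c\,\delta^{1+k}}{1+\delta}.$$
By taking $\nu$ small we can thus make $\delta$ as small as we wish.

\smallskip
\emph{Step 3: normalization.} Let $\nu\le S/2$. Lemma \ref{le:poh} and \eqref{eq:HS} give $S\|u\|_{p^*}^p\le\nu\|u\|_{p^*}^\sigma+\|u\|_{p^*}^{p^*}$. Since $\sigma\ge p$,
$$\|u\|_{p^*}\ge2\eta,\qquad\text{where }\ \eta:=\tfrac12\min\big\{1,(S/2)^{1/(p^*-p)}\big\}.$$
The quantity $\|u_\tau\wedge1\|_{p^*}=\|u\wedge\tau^{N/p^*}\|_{p^*}$ varies continuously from $0$ to $\|u\|_{p^*}$. So we may assume, for the rest of the proof, that
$$\|u\wedge1\|_{p^*}=\eta .$$
Then $M(u)\ge\eta^{p^*}$, so $\lambda\le C\delta\le\frac12$. Consequently \eqref{eq:high} holds for all $\ell\ge1$.

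\smallskip
\emph{Step 4: intermediate levels.} Let
$$Y(\ell):=\|u\wedge\ell\|_{p^*}^p,\qquad Z(\ell):=1+\frac1\ell\int_{\R^N}(u\wedge\ell)\,u^{p^*-1}\ud x .$$
By \eqref{eq:high}, $Z(1)\le C$. Testing the equation with $u\wedge\ell$ and using \eqref{eq:trunc}, we find
\begin{equation}\label{eq:test1}
SY(\ell)\le A(u\wedge\ell)\le\delta+\int_{\R^N}(u\wedge\ell)u^{p^*-1}\ud x\le\ell Z(\ell)\qquad\text{for }\delta\le\ell\le1 .
\end{equation}
The function $Z$ is locally Lipschitz. With $\beta:=\frac{p^*-p}p$, for a.e.\ $\ell\in[\delta,1]$ we have
\begin{equation}\label{eq:ode}
-Z'(\ell)=\frac1{\ell^2}\int_{\{u\le\ell\}}u^{p^*}\ud x\le\frac{Y(\ell)^{1+\beta}}{\ell^2}\le\frac{Y(\ell)^\beta}{S\ell}\,Z(\ell).
\end{equation}
Since $Y(\ell)^\beta\le\eta^{p^*-p}\le S/2$, integration from $\ell$ to $1$ gives $Z(\ell)\le C\ell^{-1/2}$. By \eqref{eq:test1}, $Y(\ell)\le C\ell^{1/2}$. Inserting this in \eqref{eq:ode}, we get $-Z'/Z\le C\ell^{\beta/2-1}$, which is integrable on $(0,1)$. So $Z\le C$ on $[\delta,1]$, and
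\begin{equation}\label{eq:mid}
SY(\ell)\le A(u\wedge\ell)\le C\ell\qquad\text{for }\delta\le\ell\le1 .
\end{equation}
As $\ell^{p^*}|\{u>\ell\}|\le Y(\ell)^{p^*/p}$, the estimates \eqref{eq:mid} and \eqref{eq:high} imply
\begin{equation}\label{eq:weak}
|\{u>\ell\}|\le C\min\{\ell^{-p_\#},\ell^{-p^*}\}\qquad\text{for all }\ell\ge\delta .
\end{equation}
By \eqref{eq:mid}, there is a constant $\ell_0\in(0,1)$ such that $Y(\ell_0)^{p^*/p}\le\frac12\eta^{p^*}$, provided $\delta\le\ell_0$. The normalization then forces $|\{u>\ell_0\}|\ge\frac12\eta^{p^*}$, and so
\begin{equation}\label{eq:flux}
\int_{\{u>\ell_0\}}u^{p^*-1}\ud x\ge c_1>0 .
\end{equation}

\smallskip
\emph{Step 5: a lower bound for the mass.} We claim that
\begin{equation}\label{eq:masslow}
M(u)\ge c\,\delta^{r-p_\#}.
\end{equation}
Let $H\ge2$ and $L\ge1$ be constants to be chosen, and assume $L\delta\le\ell_0$. Put $\ell:=L\delta$, $B_R:=\{u>\ell\}$ and $\rho:=HR$. Let $0\le\zeta\le1$ be a standard cutoff that equals $1$ on $B_\rho$ and vanishes outside $B_{2\rho}$. Then $[\zeta]\le C\rho^{\theta(p-1)/p}$. Testing the equation with $\zeta$ and using \eqref{eq:flux}, we get
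\begin{equation}\label{eq:test2}
c_1\le\lambda\int_{B_{2\rho}}u^{r-1}\ud x+\cE(u,\zeta).
\end{equation}
By monotonicity and \eqref{eq:delta},
$$
\lambda\int_{B_{2\rho}}u^{r-1}\ud x\le(2H)^N\lambda\int_{B_R}u^{r-1}\ud x\le(2H)^N\frac{\lambda M(u)}\ell\le\frac{(2H)^N}L .
$$
For the last term in \eqref{eq:test2} we have
\begin{equation}\label{eq:Ezeta}
\cE(u,\zeta)\le C[u\wedge\ell]^{p-1}[\zeta]+C\rho^{-sp}\int_{B_R}u^{p-1}\ud x .
\end{equation}
If $s=1$, this is H\"older's inequality, since $u=u\wedge\ell$ outside $B_R$. If $s<1$, write $f:=u\wedge\ell$ and use
$$|u(x)-u(y)|^{p-1}\le C\big(|f(x)-f(y)|^{p-1}+(u\mathbf 1_{B_R})(x)^{p-1}+(u\mathbf 1_{B_R})(y)^{p-1}\big),$$
together with H\"older's inequality and the bound $\int_{\R^N}\frac{|\zeta(x)-\zeta(y)|}{|x-y|^{N+sp}}\ud y\le C\rho^{-sp}$ for $x\in B_R$.

By \eqref{eq:weak}, $|\{x\in B_R:u(x)>t\}|\le C\min\{R^N,t^{-p_\#}\}$ for every $t>0$. Since $p-1<p_\#$, this gives $\int_{B_R}u^{p-1}\ud x\le CR^{N-\theta(p-1)}=CR^{sp}$. Combining these estimates with \eqref{eq:mid}, we arrive at
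$$
c_1\le\frac{(2H)^N}L+C\big(L\delta\,H^\theta R^\theta\big)^{\frac{p-1}p}+CH^{-sp},
$$
with $C$ independent of $H$ and $L$. Choose $H$ so that the last term is at most $c_1/3$, and then $L$ so that the first term is at most $c_1/3$. The condition $L\delta\le\ell_0$ holds for small $\nu$, by Step 2. We obtain $R^\theta\ge c/\delta$, that is, $|B_R|\ge c\,\delta^{-p_\#}$. As $M(u)\ge\delta^r|B_R|$, this proves \eqref{eq:masslow}.

\smallskip
\emph{Step 6: conclusion.} By H\"older's inequality and \eqref{eq:mid},
$$\int_{\{u\le\delta\}}u^q\ud x\le M(u)^kY(\delta)^{\sigma/p}\le CM(u)^k\delta^{\sigma/p}.$$
By \eqref{eq:weak}, $\int_{\{u>\delta\}}u^q\ud x\le CI_q(\delta)$. Since $r<\bar q<p_\#$, the bound \eqref{eq:masslow} reads $M(u)\ge cI_r(\delta)$. Therefore
$$G(u)\le C\delta^{\sigma/p}+C\omega(\delta).$$
As $\sigma\ge p$ and $q\in W$, Lemma \ref{le:omega} gives \eqref{eq:goal}.
\end{proof}

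\begin{proof}[\bf Proof of Theorem \ref{th:3}]
Suppose that $\nu<\nu^*$ and $m^-<c^*$. Then Proposition \ref{pr:comp} and Lemma \ref{le:crit} give a symmetric decreasing ground state with $\lambda>0$, and $m^->0$ by \eqref{eq:onP}. Together with Lemma \ref{le:out}, this proves (i).

Let $q\in W$. Part (a) is Proposition \ref{pr:non}. By \eqref{eq:infmax}, the function $m^-(\nu)$ is nonincreasing. We claim that it tends to $0$ as $\nu\to\nu^*$. If $\sigma>p$, then $\nu^*=\infty$, and $\max_tJ(tu)\to0$ for any fixed $u$. If $\sigma=p$, then $\nu^*=\inf A/G$, and \eqref{eq:HS} gives
\begin{equation}\label{eq:crit}
m^-(\nu)=\frac sN\inf_{u\ne0}\Big(\frac{A(u)-\nu G(u)}{\|u\|_{p^*}^p}\Big)^{\frac N{sp}}\le\frac sN(\nu^*-\nu)^{\frac N{sp}} .
\end{equation}
This proves the claim. Hence
$$\nu_1:=\inf\{\nu\in(0,\nu^*):m^-(\nu)<c^*\}$$
is less than $\nu^*$. The first paragraph of the proof gives (c), and comparison with (a) shows that $\nu_1\ge\nu_0$.

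If $\nu<\nu_1$, then $m^-(\nu)=c^*$ by Lemma \ref{le:out}. Suppose that this infimum were attained. Inserting the minimizer in \eqref{eq:infmax} with a parameter $\nu'\in(\nu,\nu_1)$, we would get $m^-(\nu')<c^*$, against the definition of $\nu_1$. This proves (b).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Take $q=\bar q$, so that $\sigma=p$ and $kr=\bar q-p$. By the equality in \eqref{eq:crit}, the stated inequality with $c=\nu\in(0,\nu^*)$ is equivalent to $m^-(\nu)\ge c^*$. By Theorem \ref{th:3}, this holds for some $\nu>0$ if and only if $\bar q\in W$, that is, if and only if $\bar q<p_\#$.
\end{proof}

\end{document}
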